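\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\zb}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\title{\Large\bf Log-concavity of the Fourier coefficients of inverse theta functions and of the Betti numbers of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective surface with $b_1(X)=0$. The even Betti numbers of its Hilbert schemes of points $X^{[n]}$ are Fourier coefficients of an inverse theta function. We prove that they are strictly log-concave for every $n$ when $b_2(X)\ge22$. This covers all hyperk\"ahler manifolds of $K3^{[n]}$ type. For $n\ge50000$ we prove that they are log-concave if and only if $b_2(X)\ge3$. Both results follow from a general theorem which transfers log-concavity from the stable Betti numbers to all degrees.
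\end{abstract}

\section{Introduction and statement of results}

\subsection{Background}

Let $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$ and $P=1/(q;q)_\infty$. Then $P^k=\sum_{n\ge0}p_k(n)q^n$ counts partitions in $k$ colors. We study the numbers $a_{m,k}(n)$ defined by
\begin{equation}\label{eqC}
\cC_k:=\frac{P^{k-2}}{(\zeta q;q)_\infty(\zeta^{-1}q;q)_\infty}
=\sum_{n\ge0}\sum_{|m|\le n}a_{m,k}(n)\zeta^mq^n .
\end{equation}
Up to an elementary factor, $\cC_k$ is $\eta(\tau)^{3-k}/\vartheta(z,\tau)$, where $\eta$ is the Dedekind eta function, $\vartheta$ is the Jacobi theta function, $\zeta=e^{2\pi iz}$ and $q=e^{2\pi i\tau}$.

For $k=1$, the series \eqref{eqC} is the generating function of the Andrews--Garvan crank. For $k\ge2$, it counts $k$-colored partitions by the $k$-crank of Fu and Tang \cite{FT}. For $k\ge3$, it also has a geometric meaning. Let $X$ be a smooth complex projective surface with $b_1(X)=0$, and let $X^{[n]}$ be its Hilbert scheme of $n$ points. G\"ottsche \cite{Go} proved that the odd Betti numbers of $X^{[n]}$ vanish and that
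\begin{equation}\label{eqGo}
b_{2n+2m}\bigl(X^{[n]}\bigr)=a_{m,k}(n),\qquad k=b_2(X)+2 .
\end{equation}

The basic question is the shape of the sequence $m\mapsto a_{m,k}(n)$. Dyson \cite{Dy} predicted a ${\rm sech}^2$ profile for the crank. Bringmann and Manschot \cite{BM} found the asymptotics for fixed $m$, and Bringmann and Dousse \cite{BD} proved Dyson's prediction together with its analogue for each $k$. Liu and Zhou \cite[Theorem 1.1]{LZ} showed that, for fixed $k$ and $m=o(n^{3/4})$,
\begin{equation}\label{eqLZ}
\frac{a_{m,k}(n)}{p_k(n)}=\frac14\sqrt{\frac{k\pi^2}{6n}}\,
{\rm sech}^2\Biggl(\frac m2\sqrt{\frac{k\pi^2}{6n}}\Biggr)
\left(1+O\left(\frac{n+m^2}{n^{3/2}}\right)\right).
\end{equation}
They also obtained the asymptotics of the first differences in $m$, and the eventual unimodality of ranks and cranks. For $k\ge3$, unimodality holds for every $n$ by the hard Lefschetz theorem.

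A positive sequence $(c_j)$ is \emph{log-concave} if $c_j^2\ge c_{j-1}c_{j+1}$ at every interior index, and \emph{strictly} log-concave if all these inequalities are strict. Since ${\rm sech}^2$ is a log-concave function, one would like to know whether the coefficients themselves have this stronger property. Formula \eqref{eqLZ} cannot decide this, even for large $n$. The expected margin in the center has order $1/n$, which is smaller than the error term.

For the rank and the crank, log-concavity away from the ends was conjectured in \cite{BJM,JZ}. Zhou \cite{Zh} proved it for large $n$, and the conjectures were recently settled by Mao, Shi and Zhu \cite{MSZ}; see also \cite{MS}. The proof in \cite{MSZ} combines explicit analytic estimates for $n\ge5000$ with a computation for smaller $n$. Within the family \eqref{eqC}, these results concern only $k=1$.

For Hilbert schemes, two related results are known. Bringmann, Kane, Rolen and Tripp \cite{BKRT} proved that the Euler numbers $p_k(n)$ are log-concave in $n$ for $k\ge3$. Pahari \cite{Pa} determined when the edge $(h^{p,0}(X^{[n]}))_p$ of the Hodge diamond is log-concave. We are not aware of an earlier log-concavity theorem for the Betti numbers of $X^{[n]}$.

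\subsection{Main results}

Our first theorem covers the whole range of $m$, with no exceptions at the ends.

\begin{theorem}\label{th1}
Let $k\ge5$ and $n\ge1$ be integers. If $k\ge24$ or $n\ge50000$, then
\begin{equation}\label{eqmain}
a_{m,k}(n)^2>a_{m-1,k}(n)\,a_{m+1,k}(n)\qquad\text{for all }|m|<n .
\end{equation}
If $k\in\{3,4\}$ and $n\ge4$, then the opposite strict inequality holds at $|m|=n-1$.
\end{theorem}

By \eqref{eqGo}, this has the following geometric form.

\begin{theorem}\label{th2}
Let $X$ be a smooth complex projective surface with $b_1(X)=0$, and consider the sequence
$b_0(X^{[n]}),\,b_2(X^{[n]}),\,\dots,\,b_{4n}(X^{[n]})$.
\begin{enumerate}
\item[\rm(i)] If $b_2(X)\ge22$, then it is strictly log-concave for every $n\ge1$.
\item[\rm(ii)] If $n\ge50000$, then it is log-concave if and only if $b_2(X)\ge3$.
\end{enumerate}
\end{theorem}

Part (i) applies to $K3$ surfaces and to all smooth surfaces of degree at least four in $\mathbb P^3$. We also obtain the following.

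\begin{corollary}\label{cor}
The even Betti numbers of the following manifolds are log-concave:
\begin{enumerate}
\item[\rm(i)] every hyperk\"ahler manifold of $K3^{[n]}$ type;
\item[\rm(ii)] every nested Hilbert scheme $X^{[n,n+1]}$, where $b_1(X)=0$ and $b_2(X)\ge22$.
\end{enumerate}
\end{corollary}

By Yoshioka \cite{Yo}, case (i) includes the positive-dimensional moduli spaces of stable sheaves on a projective $K3$ surface, for a primitive Mukai vector of positive rank and a generic polarization.

\begin{remark}
We expect \eqref{eqmain} to hold for all $k\ge5$ and all $n$. Theorem \ref{th1} reduces this to the finite range $5\le k\le23$, $n<50000$. We have not checked that range.
\end{remark}

We now describe the method. For fixed $j$, the number $a_{n-j,k}(n)$ is constant once $n\ge2j$. Its stable value is
\[
s_k(j):=p_k(j)-p_k(j-1).
\]
We show that log-concavity of this single sequence forces log-concavity in the unstable range as well. The argument allows an extra factor in the generating function. Let $G$ be a power series in $q$ with nonnegative coefficients and constant term $1$, and put
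\begin{equation}\label{eqG}
G\,\cC_k=\sum_{m,n}a(m,n)\zeta^mq^n,\qquad
S:=(1-q)GP^k=\sum_{j\ge0}s(j)q^j .
\end{equation}

\begin{theorem}\label{th3}
Let $k\ge5$, and suppose that $(s(j))_{j\ge0}$ is strictly log-concave. Let $0\le m<n$ and $N=n-m+1$. If
\begin{equation}\label{eqhyp}
k\ge24\qquad\text{or}\qquad 1-\frac{s(N-1)}{s(N)}\le\frac{k-3}{100},
\end{equation}
then $a(m,n)^2>a(m-1,n)\,a(m+1,n)$.
\end{theorem}

The proof of Theorem \ref{th3} uses only $q$-series identities and coefficientwise inequalities. Analytic estimates enter through the following one-variable statement, which supplies the hypothesis when $G=1$.

\begin{theorem}\label{th4}
For every integer $k\ge5$, the sequence $(s_k(j))_{j\ge0}$ is strictly log-concave.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec2} places the generating functions of $a(m,n)$ in a family of $q$-Bessel series, and expands each member as a positive combination of products. Section \ref{sec3} uses this expansion to bound ratios of consecutive coefficients. Theorem \ref{th3} is proved in Section \ref{sec4}. Section \ref{sec5} contains the remaining proofs and some numerical data.

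\paragraph{Notations.}
For a formal power series $W$ in $q$, we write $W[y]$ for its coefficient of $q^y$, with $W[y]=0$ for $y<0$. We call $W$ \emph{nonnegative} if all its coefficients are nonnegative. The sum of the divisors of $j$ is $\sigma(j)$, and ${\bf 1}$ denotes an indicator. In Sections \ref{sec2}--\ref{sec4} we fix $k\ge5$ and $G$, and we put
\[
F=GP^{k-2},\qquad \kappa=k-3\ge2 .
\]

\section{Preliminaries}\label{sec2}

The usual formula for $a_{m,k}(n)$ is an alternating sum of values of $p_k$. It has heavy cancellation when $m$ is small. In this section we replace it by formulas in which the signs are under control.

\subsection{A family of \texorpdfstring{$q$}{q}-Bessel series}

For integers $r\ge2$, define power series $B_{r,m}$ in $q$ by
\begin{equation}\label{eqB}
\mathcal B_r(t):=\frac{F}{(t;q)_\infty(q^r/t;q)_\infty}=\sum_{m\in\zb}B_{r,m}t^m ,
\end{equation}
where $1/(1-t)$ is expanded in nonnegative powers of $t$. Euler's expansion $1/(t;q)_\infty=\sum_{j\ge0}t^j/(q;q)_j$ gives
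\begin{equation}\label{eqEuler}
B_{r,m}=F\sum_{j\ge0}\frac{q^{rj}}{(q;q)_j(q;q)_{j+m}}\qquad(m\ge0).
\end{equation}
Since $\mathcal B_2(\zeta q)=G\,\cC_k$, we have
\begin{equation}\label{eqaB}
a(m,n)=B_{2,m}[n-m].
\end{equation}
Up to normalization, \eqref{eqEuler} is Jackson's $q$-Bessel function. The first three identities below are its classical contiguous relations.

\begin{lemma}\label{lemrel}
For $r\ge2$ and $m\ge0$ we have
\begin{align}
B_{r,m}-q^rB_{r,m+1}&=B_{r+1,m},\label{r1}\\
B_{r,m+1}-B_{r,m}&=q^{m+1}B_{r+1,m+1},\label{r2}\\
(1-q^r)B_{r,m}&=B_{r+1,m}+q^{m+r+1}B_{r+1,m+1},\label{r3}\\
S-B_{2,m}&=q^{m+1}B_{2,m}+q^{m+2}(1+q^m)B_{2,m+1}.\label{r4}
\end{align}
In particular,
\begin{equation}\label{eqstable}
a(m,n)=s(n-m)\qquad\text{if }0\le n-m\le m .
\end{equation}
\end{lemma}

\begin{proof}
Comparing coefficients in
\[
(1-q^r/t)\mathcal B_r(t)=\mathcal B_{r+1}(t),\qquad (1-t)\mathcal B_r(t)=\mathcal B_{r+1}(qt)
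\]
gives \eqref{r1} and \eqref{r2}. Substituting \eqref{r2} into \eqref{r1} gives \eqref{r3}. The same two relations show that
\[
B_{2,m-1}=(1-q^m)B_{2,m}+q^{m+2}B_{2,m+1}\qquad(m\ge1).
\]
It follows that $(1+q^{m+1})B_{2,m}+q^{m+2}(1+q^m)B_{2,m+1}$ is unchanged when $m$ is replaced by $m-1$. By \eqref{eqEuler}, its coefficientwise limit as $m\to\infty$ is $FP/(q^2;q)_\infty=S$. This proves \eqref{r4}. Finally, the right side of \eqref{r4} is divisible by $q^{m+1}$, which gives \eqref{eqstable}.
\end{proof}

The next lemma is the elementary counterpart of the hard Lefschetz theorem.

\begin{lemma}\label{lemHL}
For $h\in\{1,2\}$ and $m,y\ge0$ we have $B_{2h,m}[y]>B_{2h,m+1}[y-h]$.
\end{lemma}

\begin{proof}
Putting $t=q^h\zeta$ in \eqref{eqB}, we get
\[
(1-q)\sum_{m\in\zb}q^{hm}B_{2h,m}\zeta^m
=\frac{(1-q)GP^{k-3}}{(q;q)_{h-1}}\prod_{j\ge h}\frac1{(1-\zeta q^j)(1-q^j)(1-\zeta^{-1}q^j)} .
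\]
The factor in front of the product is nonnegative. In the $j$th factor of the product, the coefficient of $q^{j\ell}$ is
\[
\sum_{|m|\le\ell}\bigl(\lfloor(\ell-|m|)/2\rfloor+1\bigr)\zeta^m .
\]
This Laurent polynomial has nonnegative coefficients and is symmetric and unimodal about $m=0$. These properties are preserved by sums and products. Hence $(1-q)(B_{2h,m}-q^hB_{2h,m+1})$ is nonnegative for $m\ge0$. Its constant term is $1$, and the lemma follows on dividing by $1-q$.
\end{proof}

\subsection{An expansion with positive weights}

The following identity of Rogers--Fine type is a consequence of two classical transformations.

\begin{proposition}\label{proexp}
For $r\ge2$ and $m\ge0$,
\begin{equation}\label{eqexp}
B_{r,m}=\sum_{j\ge0}q^{j(2j+2m+r)}\frac{(q^r;q)_j}{(q;q)_j}\cdot
(q^2;q)_{r-2}\,(q^{m+j+1};q)_{r-1}\,(1-q^{m+r+2j})\,S .
\end{equation}
\end{proposition}

\begin{proof}
Letting $a,b\to0$ in Heine's transformation \cite[(III.3)]{GR} gives
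\[
\sum_{j\ge0}\frac{t^j}{(q;q)_j(c;q)_j}
=\frac1{(t;q)_\infty}\sum_{j\ge0}\frac{q^{j(j-1)}(ct)^j}{(q;q)_j(c;q)_j}.
\]
Letting $c,d,e,n\to\infty$ in Watson's transformation \cite[(III.18)]{GR} gives
\[
\sum_{j\ge0}\frac{a^jq^{j^2}}{(q;q)_j(aq/b;q)_j}
=\frac1{(a;q)_\infty}\sum_{j\ge0}
\frac{(1-aq^{2j})(a;q)_j(b;q)_j}{(q;q)_j(aq/b;q)_j}\Bigl(\frac{a^2}b\Bigr)^jq^{2j^2}.
\]
Apply the first identity to \eqref{eqEuler} with $t=q^r$ and $c=q^{m+1}$. Then apply the second with $a=q^{m+r}$ and $b=q^r$. The result is
\[
B_{r,m}=\frac F{(q^r;q)_\infty}\sum_{j\ge0}q^{j(2j+2m+r)}\frac{(q^r;q)_j}{(q;q)_j}\,
\frac{1-q^{m+r+2j}}{(q;q)_{m+j}\,(q^{m+j+r};q)_\infty}.
\]
To finish, use
\[
\frac1{(q;q)_{m+j}(q^{m+j+r};q)_\infty}=(q^{m+j+1};q)_{r-1}P,\qquad
\frac{FP}{(q^r;q)_\infty}=(q^2;q)_{r-2}S .\qedhere
\]
\end{proof}

The quotient $(q^r;q)_j/(q;q)_j$ is a Gaussian polynomial, so it is nonnegative. Thus $B_{r,m}$ is a positive combination of series obtained from $S$ by multiplying by exactly $2r-2$ factors $1-q^i$. The number of factors depends on neither $m$ nor $j$. This is what makes our bounds uniform.

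\section{Bounds for ratios of consecutive coefficients}\label{sec3}

In this section we show that multiplication by $1-q^i$ can increase the largest ratio of consecutive coefficients only slightly.

\subsection{A quadratic inequality}

Put $R=(1-q^2)(1-q^3)P^{k-1}$. We call a series \emph{admissible} if it is the product of $R$ and a nonnegative series.

\begin{lemma}\label{lemCS}
Let $W$ be admissible, let $y\in\zb$, and put $w_i=W[y-i]$. Then $w_0-w_1\ge w_1-w_2\ge0$, and
\begin{equation}\label{eqCS}
w_1^2-w_0w_2\le\frac1\kappa(w_1-w_2)(w_0-2w_1+w_2).
\end{equation}
\end{lemma}

\begin{proof}
We have $\log\bigl((1-q)^2R\bigr)=\sum_{j\ge1}c_jq^j/j$, where
\[
c_j=(k-1)\sigma(j)-2-2\cdot{\bf 1}_{2\mid j}-3\cdot{\bf 1}_{3\mid j}\ge(k-3)\sigma(j)\ge\kappa j .
\]
Put $Z=q/(1-q)$ and $V=(1-q)^2W$. The bound on $c_j$ shows that $V=\exp(\kappa Z)M$ with $M$ nonnegative. So $V$ is nonnegative, which proves the first assertion.

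Write $V=\sum_{\ell\ge0}V_\ell$, where $V_\ell=(\kappa Z)^\ell M/\ell!$ is nonnegative. As for the moments of a Poisson distribution,
\[
\sum_\ell\ell V_\ell=\kappa ZV,\qquad \sum_\ell\ell^2V_\ell=\kappa^2Z^2V+\kappa ZV .
\]
Here $ZV=q(1-q)W$ and $Z^2V=q^2W$. The Cauchy--Schwarz inequality with weights $V_\ell[y]$ gives
\[
\kappa^2(w_1-w_2)^2\le(w_0-2w_1+w_2)\bigl(\kappa^2w_2+\kappa(w_1-w_2)\bigr).
\]
Since $(w_1-w_2)^2-w_2(w_0-2w_1+w_2)=w_1^2-w_0w_2$, this is \eqref{eqCS}.
\end{proof}

\subsection{Ratio bounds for \texorpdfstring{$B_{r,m}$}{B}}

Fix an integer $N\ge2$. For $0\le\rho<1$, let $\cK(\rho)$ be the set of nonnegative series $W$ such that
\[
W[y-1]\le\rho W[y]\qquad\text{for all }y\le N .
\]
These sets increase with $\rho$. Each is closed under coefficientwise convergent sums and under multiplication by nonnegative series.

Put $u(\rho)=\rho/(1-\rho)$. The function $u(p)-p/\kappa$ increases strictly from $0$ to $\infty$ on $[0,1)$. Hence there is a unique $\rho^+\in[\rho,1)$ with
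\begin{equation}\label{eqplus}
u(\rho^+)=u(\rho)+\rho^+/\kappa .
\end{equation}

\begin{lemma}\label{lemstep}
If $W\in\cK(\rho)$ is admissible, then $(1-q^i)W\in\cK(\rho^+)$ for every $i\ge1$.
\end{lemma}

\begin{proof}
Since $(1-q^i)/(1-q)$ is nonnegative, it suffices to treat $i=1$. Let $y\le N$. In the notation of Lemma \ref{lemCS}, put $\Delta_0=w_0-w_1$ and $\Delta_1=w_1-w_2$. We must show that $\Delta_1\le\rho^+\Delta_0$, and we may assume $\Delta_1>0$. Then $p=\Delta_1/\Delta_0$ lies in $(0,1]$, and
\[
w_1^2-w_0w_2=w_0\Delta_1-w_1\Delta_0=\Delta_0\bigl(p\Delta_0-(1-p)w_1\bigr).
\]
The hypothesis $w_1\le\rho w_0$ says that $w_1\le u(\rho)\Delta_0$. Dividing \eqref{eqCS} by $\Delta_0^2$, we therefore get
\[
p-(1-p)u(\rho)\le p(1-p)/\kappa .
\]
So $p<1$ and $u(p)-p/\kappa\le u(\rho)$. This means that $p\le\rho^+$.
\end{proof}

The series $(1-q)^2S$ is nonnegative with constant term $1$, so $s(j)$ is strictly increasing. We may thus define
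\[
\gamma=\gamma_0=\frac{s(N-1)}{s(N)}\in(0,1),\qquad \gamma_{c+1}=\gamma_c^+\quad(c\ge0).
\]

\begin{proposition}\label{proratio}
Suppose that $(s(j))_{j\ge0}$ is log-concave. For $r\in\{2,3,4\}$ and every $m\ge1$, the series $B_{r,m}$ is admissible and belongs to $\cK(\gamma_{2r-2})$.
\end{proposition}

\begin{proof}
By log-concavity, $S\in\cK(\gamma)$. Write $S=GP^{k-1}/(q^2;q)_\infty$, and consider the $j$th term of \eqref{eqexp}. The $r$ exponents
\[
m+j+1,\ \dots,\ m+j+r-1,\qquad m+r+2j
\]
are distinct and at least $2$. The corresponding factors $1-q^i$ therefore cancel against distinct factors of $(q^2;q)_\infty$. The factors of $(q^2;q)_{r-2}$ are among $1-q^2$ and $1-q^3$, both of which occur in $R$.

Hence $S$ multiplied by any subcollection of these $2r-2$ factors is admissible. Applying Lemma \ref{lemstep} once for each factor shows that the full product lies in $\cK(\gamma_{2r-2})$. Summing over $j$ completes the proof.
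\end{proof}

\section{The proof of Theorem \ref{th3}}\label{sec4}

For $m=0$, Lemma \ref{lemHL} gives $a(0,n)>a(1,n)=a(-1,n)$, and we are done. If $N<m$, then \eqref{eqstable} shows that the three numbers in the theorem are $s(N)$, $s(N-1)$ and $s(N-2)$, so the claim holds by hypothesis. From now on we assume $1\le m\le N$.

We use the abbreviations
\[
A=B_{2,m},\qquad E=B_{3,m},\qquad H=B_{4,m},\qquad T=S-A,
\]
and
\[
\beta=\gamma_6,\qquad d=1-\beta,\qquad \delta=1-\gamma,\qquad x=\beta^m,\qquad \theta=6\delta/\kappa .
\]
Note that $0<x\le\beta<1$. By Proposition \ref{proratio} and \eqref{r4}, the series $A,E,H,T$ are admissible. Together with Lemma \ref{lemstep}, the same results give
\begin{equation}\label{eqcones}
A,\,T\in\cK(\gamma_2),\qquad A,\,E,\,H,\,T,\,(1-q)A,\,(1-q)T\in\cK(\beta).
\end{equation}

\subsection{Estimates for the parameters}

\begin{lemma}\label{lempar}
We have
\[
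\beta-\gamma\le\theta\beta d,\qquad \delta\le\tfrac{14}{13}d,\qquad \gamma_2-\gamma\le0.36\,\theta\beta d .
\]
Moreover, $\theta\le\frac4{13}d$ or $\theta\le0.06$.
\end{lemma}

\begin{proof}
By \eqref{eqplus}, $u(\gamma_c)-u(\gamma)\le c\beta/\kappa$ for $c\le6$. Also
\[
\gamma_c-\gamma=\bigl(u(\gamma_c)-u(\gamma)\bigr)(1-\gamma_c)\delta .
\]
Taking $c=6$ and $c=2$ gives $\beta-\gamma\le\theta\beta d$ and $\gamma_2-\gamma\le\theta\beta\delta/3$. In particular, $\delta\le d+\theta\beta d$.

If $k\ge24$, then $\theta\le2\delta/7$. Since $\beta d\le1/4$, we get $\delta\le d+\delta/14$. Hence $\delta\le14d/13$ and $\theta\le4d/13$. Otherwise \eqref{eqhyp} gives $\theta\le0.06$, and so $\delta\le1.06d\le14d/13$. In both cases the bound for $\gamma_2-\gamma$ follows from $14/39<0.36$.
\end{proof}

Define
\[
\varphi=1-\frac{1-\beta^3}{1+\beta^2x}>0,\qquad \omega=\frac{1-\beta^2}{1+\varphi x}.
\]
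The last inequality in the next lemma provides the margin that yields log-concavity.

\begin{lemma}\label{lemgap}
We have $\varphi\le\beta$, $\varphi\omega\le2\beta^2d$, and
\[
\beta^2-\varphi+\varphi\omega x\ge\frac{\beta^2d}{1+x}.
\]
\end{lemma}

\begin{proof}
Since $x\le\beta$, we have $\varphi\le2\beta^3/(1+\beta^3)$. Therefore
\[
(1+\beta)\varphi\le\frac{2\beta^3}{1-\beta+\beta^2}\le2\beta^2,
\]
which gives the first two claims. Next, $\beta^2-\varphi+\varphi\omega x=1-\varphi-\omega$, and
\begin{align*}
\frac{1-\varphi-\omega}d-\frac{\beta^2}{1+x}
&=\frac{1+\beta+\beta^2}{1+\beta^2x}-\frac{1+\beta}{1+\varphi x}-\frac{\beta^2}{1+x}\\
&=\frac{(1+\beta)x}{1+\beta^2x}\left(\frac{\beta^2d}{1+x}-\frac{\beta^2-\varphi}{1+\varphi x}\right).
\end{align*}
The last bracket is nonnegative, because
\[
\beta^2-\varphi=\frac{\beta^2d\,(1-x-\beta x)}{1+\beta^2x}\le\beta^2d(1-x)\le\frac{\beta^2d}{1+x}.\qedhere
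\]
\end{proof}

\subsection{Estimates for the coefficients}

Put $e=E[N-m]$. We have $e\ge1$, since $N\ge m$ and the coefficients of $E$ are nondecreasing with $E[0]=1$.

\begin{lemma}\label{lemlin}
We have $a(m-1,n)=A[N]-e$, $a(m,n)=A[N-1]$ and $a(m+1,n)\le A[N-2]+\varphi e$. Furthermore,
\begin{equation}\label{eqlin}
e\ge\omega A[N-m],\qquad T[N]\le\beta(2+x)A[N-m].
\end{equation}
\end{lemma}

\begin{proof}
Let $y\le N$. By \eqref{eqcones}, \eqref{r3} with $r=3$, and Lemma \ref{lemHL} with $h=2$,
\begin{align*}
(1-\beta^3)E[y]&\le E[y]-E[y-3]=H[y]+B_{4,m+1}[y-m-4]\\
&\le H[y]+H[y-m-2]\le(1+\beta^2x)H[y].
\end{align*}
Hence \eqref{r1} gives
\begin{equation}\label{eqphi}
B_{3,m+1}[y-3]=E[y]-H[y]\le\varphi E[y]\qquad(y\le N).
\end{equation}
The formulas for $a(m-1,n)$ and $a(m,n)$ follow from \eqref{eqaB} and \eqref{r2}. The same relations give
\[
a(m+1,n)=A[N-2]+B_{3,m+1}[N-m-3],
\]
and the last term is at most $\varphi e$ by \eqref{eqphi}.

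Next, \eqref{r3} with $r=2$, together with \eqref{eqcones} and \eqref{eqphi}, gives
\[
(1-\beta^2)A[y]\le E[y]+B_{3,m+1}[y-m-3]\le E[y]+\varphi E[y-m]\le(1+\varphi x)E[y].
\]
Taking $y=N-m$ proves the first part of \eqref{eqlin}. Finally, \eqref{r4} and Lemma \ref{lemHL} with $h=1$ give
\[
T[N]\le2A[N-m-1]+A[N-2m-1]\le\beta(2+x)A[N-m].\qedhere
\]
\end{proof}

We next compare $A$ with a geometric sequence. Put
\[
\alpha=\frac{A[N-1]}{A[N]},\qquad \varepsilon=\beta-\alpha\ge0,\qquad Q=1+0.36\,\beta x(2+x).
\]

\begin{lemma}\label{lemalpha}
We have $\varepsilon\le\theta\beta dQ$ and
\[
\frac{A[N-m]}{A[N]}\ge x-\frac{\varepsilon(1-x)}d .
\]
\end{lemma}

\begin{proof}
Since $S=A+T$ and $T\in\cK(\gamma_2)$,
\[
A[N-1]\ge\gamma\bigl(A[N]+T[N]\bigr)-\gamma_2T[N].
\]
By \eqref{eqlin} and \eqref{eqcones}, $T[N]\le\beta x(2+x)A[N]$. Therefore
\[
\varepsilon\le(\beta-\gamma)+(\gamma_2-\gamma)\beta x(2+x),
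\]
and Lemma \ref{lempar} gives the first claim.

Let $Y=(\beta-q)A$. Since $(1-q)A\in\cK(\beta)$, the coefficients of $Y$ are nondecreasing up to degree $N$. So $Y[y]\le Y[N]=\varepsilon A[N]$ for $y\le N$. Iterating $A[y-1]=\beta A[y]-Y[y]$ gives
\[
A[N-m]=xA[N]-\sum_{i=0}^{m-1}\beta^{m-1-i}Y[N-i]\ge\Bigl(x-\frac{\varepsilon(1-x)}d\Bigr)A[N].\qedhere
\]
\end{proof}

\begin{lemma}\label{lemxi}
We have $A[N-2]\le\alpha^2A[N]+\xi$, where $\xi=\beta\delta^2T[N]/20$.
\end{lemma}

\begin{proof}
For a series $W$, put $L(W)=W[N-2]-2\gamma W[N-1]+\gamma^2W[N]$. Log-concavity gives $L(S)\le0$, and hence
\[
A[N-2]-\alpha^2A[N]=L(A)-(\alpha-\gamma)^2A[N]\le L(A)\le-L(T).
\]
It remains to prove that $L(T)\ge-\xi$. Put $w_i=T[N-i]$. If $w_0=0$, then $w_1=w_2=0$ and the claim is clear. Otherwise let $p=w_1/w_0$ and $v=1-p\in(0,1]$. We claim that
\[
w_2/w_0\ge p^2-\beta v^3/\kappa .
\]
This is immediate if $w_2\ge p^2w_0$. If not, then $w_0-2w_1+w_2\le v^2w_0$, while $w_1-w_2\le\beta vw_0$ by \eqref{eqcones}. The claim then follows from \eqref{eqCS}. Consequently
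\[
\frac{L(T)}{w_0}\ge(p-\gamma)^2-\frac{\beta v^3}\kappa\ge\beta\left((v-\delta)^2-\frac{v^3}\kappa\right).
\]

If $v/\kappa\le1/21$, then the last bracket is at least $(v-\delta)^2-v^2/21\ge-\delta^2/20$. If $v/\kappa>1/21$, then $k<24$, so \eqref{eqhyp} gives $\delta/\kappa\le1/100$. Thus $v>4\delta$, and the bracket is at least $9v^2/16-v^2/2\ge0$. In both cases $L(T)\ge-\xi$.
\end{proof}

\subsection{Completion of the proof}

Lemmas \ref{lemlin} and \ref{lemxi} give
\begin{align*}
a(m-1,n)\,a(m+1,n)&\le(A[N]-e)\bigl(\alpha^2A[N]+\xi+\varphi e\bigr)\\
&\le a(m,n)^2-eA[N]\,D,
\end{align*}
where
\[
D=\alpha^2-\varphi+\frac{\varphi e}{A[N]}-\frac\xi e .
\]
So it suffices to show that $D>0$.

We have $\alpha^2\ge\beta^2-2\beta\varepsilon$. Using \eqref{eqlin} and Lemmas \ref{lemgap} and \ref{lemalpha}, we obtain
\begin{align*}
\alpha^2-\varphi+\frac{\varphi e}{A[N]}
&\ge\beta^2-\varphi+\varphi\omega x-2\beta\varepsilon-\frac{\varphi\omega\varepsilon(1-x)}d\\
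&\ge\frac{\beta^2d}{1+x}-2\beta^2d\,\theta Q\,(1+\beta-\beta x).
\end{align*}
By \eqref{eqlin}, $T[N]/e\le\beta(2+x)/\omega$. Also $\delta^2/20\le0.058d^2$ by Lemma \ref{lempar}. Since $x,\varphi\le\beta$, it follows that
\[
\frac\xi e\le\frac{\beta^2\delta^2(2+x)(1+\varphi x)}{20d(1+\beta)}
\le\frac{\beta^2d}{1+x}\cdot0.058(2+\beta)(1+\beta^2).
\]
Combining these bounds gives $D\ge\beta^2d(1-\Lambda)/(1+x)$, where
\[
\Lambda=2\theta Q(1+\beta+x-\beta x^2)+0.058(2+\beta)(1+\beta^2).
\]
We show that $\Lambda<1$ in each of the two cases of Lemma \ref{lempar}.

Suppose first that $\theta\le0.06$. We have $Q\le2.08$ and $1+\beta+x-\beta x^2\le2+x-x^2\le9/4$. Hence $\Lambda\le0.5616+0.348<1$.

Suppose next that $\theta\le4(1-\beta)/13$. Since $x\le\beta$ and $\beta(1-\beta)\le1/4$,
\begin{align*}
(1-\beta)Q(1+\beta+x-\beta x^2)&\le(1-\beta)(1+2\beta)(1+0.72\beta^2+0.36\beta^3)\\
&=1+\beta-1.28\beta^2+1.08\beta^3(1-\beta)-0.72\beta^5\\
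&\le1+\beta-\beta^2 .
\end{align*}
Therefore
\[
\Lambda\le\tfrac8{13}(1+\beta-\beta^2)+0.058(2+\beta+3\beta^2)
\le0.732+0.674\beta-0.441\beta^2 .
\]
The maximum of the last quadratic is $0.732+0.674^2/1.764<0.99$. This proves Theorem \ref{th3}. \qed

\section{The remaining proofs and numerical data}\label{sec5}

\subsection{The proof of Theorem \ref{th4}}

We first treat $k\in\{5,6,7\}$, and then pass to larger $k$ by convolution. A similar reduction is used for $p_k(n)$ in \cite{BKRT,BKPR}.

\subsubsection{The cases \texorpdfstring{$k=5,6,7$}{k=5,6,7}}

Table \ref{tab} shows that $s_k(n)^2>s_k(n-1)s_k(n+1)$ for $1\le n\le17$. To treat $n\ge18$, put $\nu=k/2+1$ and $\lambda=\pi^2k/6>8.2$, and let
\[
f(x)=\sum_{j\ge0}\frac{(\lambda x)^j}{j!\,\Gamma(j+\nu+1)}=(\lambda x)^{-\nu/2}I_\nu\bigl(2\sqrt{\lambda x}\bigr),
\qquad g(x)=f(x)-f(x-1).
\]
Here $I_\nu$ is the modified Bessel function, and $x$ now denotes a real variable. The Bessel functions $J_\nu$ and $J_{\nu+1}$ have only real zeros. Their product expansions \cite[\S10.21]{DLMF} give
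\[
f(x)=f(0)\prod_{i\ge1}\Bigl(1+\frac x{x_i}\Bigr),\qquad
f'(x)=f'(0)\prod_{i\ge1}\Bigl(1+\frac x{y_i}\Bigr),
\]
with $x_i>0$ and $0<y_1<y_2<\cdots$.

\begin{lemma}\label{lemg}
For $x\ge16$ we have
\[
g(x)\ge\frac{9f(x)}{x+9},\qquad g(x-1)g(x+1)\le\Bigl(1-\frac1{4(x+5)^2}\Bigr)g(x)^2 .
\]
\end{lemma}

\begin{proof}
Let $h(x)=xf'(x)/f(x)=\sum_ix/(x+x_i)$. Termwise differentiation shows that $xh'\le h$. The equation $xf''+(\nu+1)f'=\lambda f$ gives $xh'=\lambda x-\nu h-h^2$. Hence, for $x\ge16$,
\[
h^2+(\nu+1)h\ge16\lambda>81+9(\nu+1),
\]
so that $h\ge9$. Since $f$ is log-concave on $[0,\infty)$,
\[
f(x-1)\le f(x)\exp(-9/x)\le\frac{xf(x)}{x+9}.
\]
This is the first inequality.

The first three Taylor coefficients of $f'$ give
\[
\sum_iy_i^{-1}=\frac\lambda{\nu+2},\qquad \sum_iy_i^{-2}=\frac{\lambda^2}{(\nu+2)^2(\nu+3)} .
\]
Thus $y_1\le(\nu+2)(\nu+3)/\lambda<5$. Let $t_1\in[x-2,x-1]$ and $t_2\in[x,x+1]$. Then $t_2-t_1\ge1$, and the midpoint $t$ lies in $[x-1,x]$. Apply
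\[
(t_1+y_i)(t_2+y_i)=(t+y_i)^2-(t_2-t_1)^2/4
\]
to each factor of $f'$, and keep the saving only for $i=1$. This gives
\[
f'(t_1)f'(t_2)\le\Bigl(1-\frac1{4(x+5)^2}\Bigr)f'(t)^2 .
\]
The Pr\'ekopa--Leindler inequality \cite{Pr} states that nonnegative integrable functions satisfying $f_1(t_1)f_2(t_2)\le f_3((t_1+t_2)/2)^2$ for all $t_1,t_2$ also satisfy $\int f_1\int f_2\le(\int f_3)^2$. Since $g(x)=\int_{x-1}^xf'(t)\,dt$, the second inequality follows.
\end{proof}

We now use the exact formula of Rademacher and Zuckerman \cite{RZ}, in the form given in \cite[Theorem 2.1]{BKRT}. For $n\ge1$ and $x=n-k/24$, it reads
\[
p_k(n)=C\sum_{c\ge1}\frac{K_c(n)}c\,c^{-\nu}f(x/c^2),\qquad C=2\pi(k\lambda/24)^{\nu/2},
\]
where the Kloosterman sums satisfy $K_1(n)=1$ and $|K_c(n)|\le c$.

By Poisson's integral \cite[10.32.2]{DLMF}, $\sqrt w\exp(-w)I_\nu(w)$ is a positive constant multiple of
\[
\int_0^{2w}\exp(-t)\,t^{\nu-1/2}\Bigl(1-\frac t{2w}\Bigr)^{\nu-1/2}dt ,
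\]
which increases with $w$. Hence $I_\nu(w)\le\sqrt2\exp(-w)I_\nu(2w)$. Since $\sum_{c\ge2}(2/c)^{7/2}<1.44$, we find that
\[
\Bigl|\frac{p_k(n)}C-f(x)\Bigr|\le1.44\cdot2^{-\nu}f(x/4)\le2.05\exp\bigl(-\sqrt{\lambda x}\bigr)f(x).
\]
The middle expression increases with $x$, so it also bounds the error for $p_k(n-1)$.

Let $n\ge17$, so that $x>16.7$. By Lemma \ref{lemg},
\begin{equation}\label{eqerr}
\Bigl|\frac{s_k(n)}{Cg(x)}-1\Bigr|\le0.46(x+9)\exp\bigl(-\sqrt{8.2x}\bigr)\le\frac1{16(x+6)^2}.
\end{equation}
To check the last step, note that $7.36(x+9)(x+6)^2<10^5<\exp(\sqrt{8.2x})$ at $x=16.7$. Beyond this point the exponential has the larger logarithmic derivative, because $1.43/\sqrt x>3/(x+6)$.

Now let $n\ge18$, and put $\epsilon=1/(16(x+5)^2)$. By \eqref{eqerr}, the relative errors at $n-1$, $n$ and $n+1$ are all at most $\epsilon$. Lemma \ref{lemg} then gives
\[
s_k(n-1)s_k(n+1)\le(1+\epsilon)^2(1-4\epsilon)C^2g(x)^2<(1-\epsilon)^2C^2g(x)^2\le s_k(n)^2 .
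\]

\subsubsection{The cases \texorpdfstring{$k\ge8$}{k>=8}}\label{secconv}

Let $(c_j)_{j\ge0}$ and $(c'_j)_{j\ge0}$ be positive log-concave sequences, extended by zero to negative indices. Their Toeplitz matrices have nonnegative $2\times2$ minors. By the Cauchy--Binet formula, their convolution $(c''_j)$ satisfies
\[
(c''_n)^2-c''_{n-1}c''_{n+1}\ge(c'_0)^2\bigl(c_n^2-c_{n-1}c_{n+1}\bigr).
\]
So the convolution is strictly log-concave whenever $(c_j)$ is.

By \cite[Corollary 1.4]{BKRT}, the sequence $(p_\ell(j))_{j\ge0}$ is log-concave for every integer $\ell\ge3$. For $k\ge8$, the sequence $s_k$ is the convolution of $s_5$ and $p_{k-5}$, and is therefore strictly log-concave. This proves Theorem \ref{th4}. \qed

\subsection{The proofs of Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor}}

Let $k\ge5$ and $G=1$. By symmetry we may assume $0\le m<n$. If $k\ge24$, then \eqref{eqmain} follows from Theorems \ref{th3} and \ref{th4}.

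Suppose instead that $n\ge50000$, and put $N=n-m+1$. If $N<m$, then \eqref{eqmain} follows from \eqref{eqstable} and Theorem \ref{th4}. Otherwise $2N\ge n+1$, so $N>25000$. Let $\gamma=s_k(N-1)/s_k(N)$. Logarithmic differentiation of $(1-q)P^k$ gives
\begin{equation}\label{eqrec}
Ns_k(N)=\sum_{j=1}^N\bigl(k\sigma(j)-1\bigr)s_k(N-j).
\end{equation}
By log-concavity, $s_k(N-j)\le\gamma^js_k(N)$. By the inequality of arithmetic and geometric means, $1-\gamma^i\ge i\gamma^{(i-1)/2}(1-\gamma)$. Hence
\[
N\le k\sum_{j\ge1}\sigma(j)\gamma^j=k\sum_{i\ge1}\frac{\gamma^i}{(1-\gamma^i)^2}\le\frac{\pi^2k}{6(1-\gamma)^2}.
\]
Since $k/(k-3)^2\le5/4$, we obtain
\[
\Bigl(\frac{1-\gamma}{k-3}\Bigr)^2\le\frac{5\pi^2}{24N}<10^{-4}.
\]
Thus \eqref{eqhyp} holds, and Theorem \ref{th3} gives \eqref{eqmain}.

Finally, let $k\in\{3,4\}$ and $n\ge4$. The proof of \eqref{eqstable} does not use the assumption $k\ge5$. So the values of $a_{m,k}(n)$ at $m=n,n-1,n-2$ are $s_k(0),s_k(1),s_k(2)$. These are $1,2,6$ for $k=3$ and $1,3,10$ for $k=4$. Since $2^2<6$ and $3^2<10$, Theorem \ref{th1} is proved. Theorem \ref{th2} follows from \eqref{eqGo} and the fact that $b_2(X)\ge1$.

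\medskip

Corollary \ref{cor}(i) holds because a $K3$ surface has $b_2=22$ and Betti numbers are deformation invariants.

For (ii) we use Cheah's formula \cite{Ch}. With $k=b_2(X)+2$, it states that
\[
\sum_{n\ge0}\sum_{j\ge0}b_{2j}\bigl(X^{[n,n+1]}\bigr)\zeta^{j-n}q^n
=\bigl(1+b_2(X)\zeta+\zeta^2\bigr)\frac{\cC_k}{1-q}.
\]
Take $G=1/(1-q)$. Then $(s(j))$ is the convolution of $s_k$ with a constant sequence, so it is strictly log-concave by \S\ref{secconv}. By Theorem \ref{th3}, the coefficient of each $q^n$ in $G\,\cC_k$ is a Laurent polynomial with positive log-concave coefficients. Multiplication by the log-concave polynomial $1+b_2(X)\zeta+\zeta^2$ preserves this property. \qed

\subsection{Numerical data}

Table \ref{tab} lists the values needed in the proof of Theorem \ref{th4}. The integers are exact and can be recovered from \eqref{eqrec}. The ratios $s_k(n)/s_k(n-1)$ are rounded to three decimals, and they decrease strictly in each column.

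\begin{table}[ht]
\centering
\caption{The stable numbers $s_k(n)$ and their consecutive ratios.}\label{tab}
\medskip
\begin{tabular}{r|rc|rc|rc}
\hline
$n$ & $s_5(n)$ & ratio & $s_6(n)$ & ratio & $s_7(n)$ & ratio\\
\hline
0 & 1 & & 1 & & 1 & \\
1 & 4 & 4.000 & 5 & 5.000 & 6 & 6.000\\
2 & 15 & 3.750 & 21 & 4.200 & 28 & 4.667\\
3 & 45 & 3.000 & 71 & 3.381 & 105 & 3.750\\
4 & 125 & 2.778 & 217 & 3.056 & 350 & 3.333\\
5 & 316 & 2.528 & 603 & 2.779 & 1057 & 3.020\\
6 & 759 & 2.402 & 1574 & 2.610 & 2975 & 2.815\\
7 & 1725 & 2.273 & 3880 & 2.465 & 7883 & 2.650\\
8 & 3775 & 2.188 & 9153 & 2.359 & 19900 & 2.524\\
9 & 7960 & 2.109 & 20755 & 2.268 & 48160 & 2.420\\
10 & 16302 & 2.048 & 45536 & 2.194 & 112434 & 2.335\\
11 & 32478 & 1.992 & 96978 & 2.130 & 254247 & 2.261\\
12 & 63225 & 1.947 & 201257 & 2.075 & 558999 & 2.199\\
13 & 120440 & 1.905 & 407953 & 2.027 & 1198330 & 2.144\\
14 & 225125 & 1.869 & 809721 & 1.985 & 2511035 & 2.095\\
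15 & 413428 & 1.836 & 1576485 & 1.947 & 5153622 & 2.052\\
16 & 747277 & 1.808 & 3015972 & 1.913 & 10378578 & 2.014\\
17 & 1330840 & 1.781 & 5677128 & 1.882 & 20538980 & 1.979\\
18 & 2338235 & 1.757 & 10528049 & 1.854 & 39996110 & 1.947\\
\hline
\end{tabular}
\end{table}

To illustrate Theorem \ref{th2}, let $X$ be a $K3$ surface. The Betti numbers $b_0,b_2,\dots,b_{18}$ of $X^{[9]}$, tabulated in \cite{Ma}, are
\[
1,\ 23,\ 300,\ 2876,\ 22450,\ 150605,\ 897141,\ 4831451,\ 23203208,\ 84967890 .
\]
Their consecutive ratios are approximately
\[
23,\quad13.04,\quad9.59,\quad7.81,\quad6.71,\quad5.96,\quad5.39,\quad4.80,\quad3.66 .
\]

\end{document}
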